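\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\title{Words in two multi-twists:\\ a short solution of the fake lantern problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hamidi-Tehrani's classification of the words in two
Dehn twists that equal a multi-twist, and hence of the lantern-like relations.
A curve fixed by a word gives a periodic sequence of intersection numbers.
This sequence is convex, so it is constant, and that determines the word.
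The argument also yields his criteria for two positive multi-twists to
generate a free or a relatively pseudo-Anosov group. It uses no ping-pong,
train tracks or flat structures. We finish with a brief proof of his criterion
for $n\ge3$ twists.

\medskip
\noindent\textbf{AMS Classification}\quad 57K20; 57M07

\noindent\textbf{Keywords}\quad Dehn twist, multi-twist, intersection number,
lantern relation
\end{abstract}

\section{Introduction}

In 2002 McCarthy asked whether there are fake lanterns: seven curves whose
twists obey the lantern relation and its commutation rules, although the curves
are not arranged as a lantern. Hamidi-Tehrani \cite{HT} and Margalit \cite{M}
showed that there are none. Hamidi-Tehrani went further and found every relation
of this general shape. Our purpose is to give a simpler proof of his theorem.

Let $S$ be an oriented surface, with punctures and boundary allowed. A
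\emph{curve} is a simple closed curve that does not bound a disc with at most
one puncture, and is usually taken up to isotopy. We write $T_c$ for the
right-handed twist about $c$ and $(c,d)$ for the geometric intersection number.
We say that $c$ \emph{crosses} $d$ if $(c,d)>0$. A \emph{multi-twist} is a
product of powers of twists about disjoint curves. It is \emph{positive} if all
the exponents are positive.

\begin{definition}
A \emph{word} is an element of the free group on the letters $T_a,T_b$, and
conjugacy of words is taken in that group. A word is \emph{mixed} if it is not
conjugate to a power of a letter.
\end{definition}

When $(a,b)=2$, one of the following two relations holds, according as the two
crossings have opposite or equal signs:
\begin{align}
T_aT_b&=T_{\partial_1}T_{\partial_2}T_{\partial_3}T_{\partial_4}T_c^{-1},
\label{lantern}\\
(T_bT_a)^2&=T_{\partial_1}T_{\partial_2}T_\gamma^{-4}T_{\gamma'}^{-4}.
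\label{torus}
\end{align}
The curves on the right are described in Section~\ref{two}. The main result of
\cite{HT}, Theorems 6.1 and 6.4 there, is that these account for everything.

\begin{theorem*}
Suppose a word in $T_a,T_b$ equals a multi-twist. Assume either that the word is
mixed and $(a,b)\ge2$, or that the multi-twist has at least three components.
Then $(a,b)=2$, and the relation is conjugate to a power of \eqref{lantern} or
of \eqref{torus}.
\end{theorem*}

The proof in \cite{HT} starts with a refined ping-pong argument. For $(a,b)=2$
a further case analysis leaves the powers of $T_bT_a^{\pm1}$. The word
$T_bT_a^{-1}$ is then excluded separately on the two possible subsurfaces, in
one case by a train track computation. Another route is Thurston's
construction \cite{T}, developed by Leininger \cite{Le}, who takes up unexpected
multi-twists in his Section~9.2. It requires a singular flat structure, the
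associated Fuchsian group, and a reduction to curves that fill the surface.

Here we follow a fixed curve through the syllables of the word and record its
intersection numbers $u_j$ with $a$ and $b$ alternately. If the $j$th syllable
has exponent $e_j$, then
\[
u_{j-1}+u_{j+1}\ \ge\ |e_j|\,(a,b)\,u_j .
\]
Adding over one period forces $(a,b)=2$, $|e_j|=1$ and $u_j$ constant. A change
of sign between $e_j$ and $e_{j+1}$ would give $u_{j+2}\ge5u_j-2u_{j-1}$, which
a positive constant sequence cannot satisfy. Both inequalities come from one
lemma, proved from the bigon criterion, and neither depends on the subsurface
that $a$ and $b$ fill.

Section~\ref{basics} proves the inequalities. Section~\ref{multi} carries out
the summation for arbitrary positive multi-twists, which costs nothing extra.
Section~\ref{two} derives \eqref{torus} from a double cover, and
Section~\ref{app} completes the proof of the theorem. Section~\ref{many}, on
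which nothing else depends, treats $n\ge3$ twists, and Section~\ref{q} asks a
question.

\begin{remark}
Several ingredients are borrowed. The smoothing product and
Lemma~\ref{triangle}, with the idea of proving it by cancellation, are Luo's
\cite[Theorem~1]{Lu}. Lemma~\ref{twist}(i) is the inequality of
\cite[Expos\'e~4]{FLP} on which \cite{HT} also rests, and we derive it as in
\cite[Proposition~7]{Lu}. Both lemmas are proved in full below. Margalit
\cite{M} applied that inequality to a fixed curve for the words $T_a^jT_b^k$;
our summation extends this step to words of any length. Freeness for two
single twists with $(a,b)\ge2$ is due to Ishida \cite{I}. The steps that we have
not seen elsewhere are the summation, the exclusion of sign changes by
Lemma~\ref{twist}(ii), and the covering proof of \eqref{torus}.
\end{remark}

\section{Basics}\label{basics}

We use the following textbook facts, all found in \cite{FM}.
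\begin{itemize}
\item[(F1)] Two transverse simple closed curves realize their intersection
number if and only if they form no \emph{bigon}, that is, no unpunctured disc
bounded by one arc of each.
\item[(F2)] We have $fT_cf^{-1}=T_{f(c)}$. On $H_1(S)$ the twist $T_c$ acts by
$v\mapsto v+\langle c,v\rangle c$, for a suitable sign of the intersection form.
Hence multi-twists act unipotently.
\item[(F3)] The lantern relation \eqref{lantern} holds on a four-holed sphere.
The twists $s,t$ about two curves meeting once in a one-holed torus with
boundary $\partial$ satisfy $sts=tst$ and $(ts)^6=T_\partial$.
\end{itemize}
Two more are needed only for Theorem~\ref{like}, where components are counted.
\begin{itemize}
\item[(F4)] A multi-twist, written with non-isotopic curves and non-zero
exponents, determines those curves (its \emph{components}) and exponents.
\item[(F5)] A mapping class of a one-holed torus that acts trivially on homology
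is a power of the boundary twist.
\end{itemize}

A \emph{multicurve} is a finite union of disjoint simple closed curves, possibly
parallel. We write $lc$ for $l$ parallel copies of $c$, and extend intersection
numbers additively over components. For transverse multicurves $A$ and $B$, let
$A*B$ be the multicurve obtained by smoothing every crossing so that a strand
arriving along $B$ turns right onto $A$. Equivalently, a strand arriving along
$A$ turns left onto $B$. We call $A*B$ and $B*A$ the two \emph{smoothings} of
$A\cup B$.

Suppose a multicurve $B$ passes through an annulus around $c$ in $r\ge1$ arcs,
each crossing $c$ once. In the universal cover of the annulus, number the
endpoints on each side by the integers, increasing to the right as seen from the
first side. The arcs join $i$ to $i+k$ for a single integer $k$, which
determines them up to isotopy fixing the endpoints. To \emph{shift $B$ by $l$
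notches along $c$} is to replace $k$ by $k+l$. Shifts add, and:
\begin{itemize}
\item[(S1)] $T_c^e(B)$ is $B$ shifted by $er$ notches.
\item[(S2)] $(lc)*B$ and $B*(lc)$ are $B$ shifted by $l$ and by $-l$ notches.
\end{itemize}
The first is the definition of a twist. For the second, a strand that reaches a
copy of $c$ follows it as far as the neighboring strand and leaves along that
one.

\begin{lemma}\label{triangle}
Let $A,B$ be transverse multicurves that form no bigon, and suppose every
component of $B$ meets $A$. If $C$ is either smoothing of $A\cup B$, then for
every curve $x$,
\[
|(x,C)-(x,A)|\le(x,B).
\]
\end{lemma}

\begin{proof}
Draw $x$ in general position with as few crossings with $A\cup B$ as possible.
Suppose it forms a bigon with $A$ or with $B$, and take an innermost one, say
with $A$. Every arc of $B$ in this bigon runs from one side to the other.
Pushing $x$ across therefore removes two crossings with $A$ and keeps the number
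of crossings with $B$, a contradiction. By (F1), $x$ meets $A\cup B$ in exactly
$(x,A)+(x,B)$ points. Smoothing in small discs that miss $x$ gives
\begin{equation}\label{upper}
(x,C)\le(x,A)+(x,B).
\end{equation}

By (S2) we may redraw $C$ as $A$ shifted by $\pm1$ notch along each component of
$B$. In the surface cut along $B$, the arcs of $C$ then come from those of $A$
by sliding endpoints along the boundary. No arc of $A$ cuts off an unpunctured
disc, so no arc of $C$ does. Thus $C$ and $B$ form no bigon. By (S2) again, one
smoothing of $C\cup B$ undoes the shift and returns $A$. Applying \eqref{upper}
to the pair $C,B$ gives $(x,A)\le(x,C)+(x,B)$.
\end{proof}

\begin{lemma}\label{twist}
Let $x$ be any curve.
\begin{itemize}
\item[\rm(i)] Let $T_a=\prod T_{a_i}^{m_i}$ be a positive multi-twist, and let
$b$ be a multicurve each of whose components crosses some $a_i$. For $e\ne0$,
\[
\Bigl|\,(x,T_a^e(b))-|e|\sum_i m_i(a_i,b)(x,a_i)\Bigr|\le(x,b).
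\]
\item[\rm(ii)] If $a,b$ are curves with $(a,b)=2$ and $e=\pm1$, then
\[
(x,T_a^eT_b^{-e}(a))\ge5(x,a)-2(x,b).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Draw the curves without bigons.

(i) Put $A=\sum_i|e|m_i(a_i,b)\,a_i$. By (S1) and (S2), $T_a^e(b)$ is a
smoothing of $A\cup b$. Apply Lemma~\ref{triangle}.

(ii) By (S1) and (S2) along $b$, we have $T_b^{-1}(a)=a*(2b)$. Read along $a$,
this is $2b$ shifted by one notch. It passes through the annulus around $a$ in
four arcs, so $T_a$ adds four more notches. Hence
\[
T_aT_b^{-1}(a)=(5a)*(2b).
\]
Exchanging left and right gives $T_a^{-1}T_b(a)=(2b)*(5a)$. Apply
Lemma~\ref{triangle} with $A=5a$ and $B=2b$.
\end{proof}

\section{Words in two positive multi-twists}\label{multi}

In this section $a=\bigcup a_i$ and $b=\bigcup b_j$ are multicurves, and
$T_a=\prod T_{a_i}^{m_i}$ and $T_b=\prod T_{b_j}^{n_j}$ are positive
multi-twists. Put
\[
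p=\min_i m_i(a_i,b),\qquad q=\min_j n_j(a,b_j),
\]
and assume $pq\ge4$. For two single twists $p=q=(a,b)$. For $e\ne0$,
Lemma~\ref{twist}(i) gives
\begin{equation}\label{basic}
(x,b)+(x,T_a^e(b))\ge p|e|(x,a),\qquad
(x,a)+(x,T_b^e(a))\ge q|e|(x,b).
\end{equation}

Every mixed word is conjugate to one of the form
\begin{equation}\label{word}
w=T_a^{e_1}T_b^{e_2}\cdots T_a^{e_{2r-1}}T_b^{e_{2r}},
\qquad r\ge1,\quad e_j\ne0 .
\end{equation}
Suppose such a word fixes a curve $x$. Let $c_j=a$ and $p_j=p$ for odd $j$, and
let $c_j=b$ and $p_j=q$ for even $j$. Define
\[
x_0=x,\qquad x_j=T_{c_j}^{-e_j}(x_{j-1}),\qquad
u_j=(x_{j-1},c_j)=(x_j,c_j).
\]
Since $x_{2r}=w^{-1}(x)=x_0$, all indices can be read modulo $2r$. Note that
$u_0=(x,b)$ and $u_1=(x,a)$.

\begin{lemma}\label{sum}
If the word \eqref{word} fixes a curve $x$ that crosses $a$ or $b$, then $pq=4$,
and for every $j$
\[
u_j>0,\qquad |e_j|=1,\qquad u_{j-1}+u_{j+1}=p_ju_j .
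\]
\end{lemma}

\begin{proof}
We have $u_{j-1}=(x_{j-1},c_{j-1})$ and
$u_{j+1}=(x_j,c_{j-1})=(x_{j-1},T_{c_j}^{e_j}(c_{j-1}))$. So \eqref{basic},
applied to $x_{j-1}$, gives
\begin{equation}\label{convex}
u_{j-1}+u_{j+1}\ \ge\ p_j|e_j|u_j\ \ge\ p_ju_j .
\end{equation}
Let $\alpha$ and $\beta$ be the sums of the $u_j$ over the odd and the even
indices modulo $2r$. Adding \eqref{convex} over each parity gives
\[
2\beta\ge p\alpha,\qquad 2\alpha\ge q\beta .
\]
One of $\alpha,\beta$ is positive by hypothesis, so both are, and multiplying
gives $pq\le4$. Hence $pq=4$ and every inequality in \eqref{convex} is an
equality. If one $u_j$ vanished, then so would its neighbors, and so would all
the others. Thus every $u_j$ is positive, and then $|e_j|=1$.
\end{proof}

\begin{theorem}\label{free}
If $pq\ge4$, then $T_a$ and $T_b$ freely generate a free group. If $pq>4$, then
no non-zero power of a mixed word fixes a curve that crosses $a$ or $b$.
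\end{theorem}

\begin{proof}
A word \eqref{word} cannot fix $x=a_1$, since this curve crosses $b$ but has
$u_1=0$. A non-zero power of $T_a$ moves $b$, by \eqref{basic} with $x=b_1$, and
likewise for $T_b$. This proves freeness.

The group fixes every curve that crosses neither $a$ nor $b$, so it permutes the
remaining curves. The second claim is therefore invariant under conjugation.
Non-zero powers of mixed words are mixed, so it follows from Lemma~\ref{sum}.
\end{proof}

Every non-peripheral curve in the subsurface filled by $a\cup b$ crosses $a$ or
$b$. So for $pq>4$ the group is pure and relatively pseudo-Anosov in the sense
of \cite{HT}, and Theorem~\ref{free} contains Theorems 3.2, 3.4 and 3.7 of that
paper. We now return to single twists and settle the borderline case.

\begin{theorem}\label{fixed}
Let $a,b$ be curves with $(a,b)\ge2$, and let $T_a,T_b$ be the twists about
them. If the word \eqref{word} fixes a curve that crosses $a$ or $b$, then
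$(a,b)=2$ and $w$ is $(T_aT_b)^r$ or $(T_bT_a)^{-r}$.
\end{theorem}

\begin{proof}
Lemma~\ref{sum} gives $(a,b)=2$, $e_j=\pm1$ and $u_{j-1}+u_{j+1}=2u_j$. A
periodic arithmetic progression is constant, so all the $u_j$ equal some $u>0$.
If $e_{j+1}=-e_j$ for some $j$, then Lemma~\ref{twist}(ii) gives
\[
u=u_{j+2}=(x_{j+1},c_j)
=\bigl(x_{j-1},\,T_{c_j}^{e_j}T_{c_{j+1}}^{-e_j}(c_j)\bigr)
\ge5u_j-2u_{j-1}=3u,
\]
which is absurd. So the $e_j$ are all $1$ or all $-1$.
\end{proof}

\section{The case of two curves with intersection number 2}\label{two}

Let $a,b$ be curves that meet in exactly $(a,b)=2$ points, and let $N$ be a
regular neighborhood of $a\cup b$. Once the curves are oriented, the signs of
the two crossings determine the ribbon graph $a\cup b$, and hence the oriented
surface $N$ together with the curves $a,b$. Reversing $b$ changes both signs, so
there are just two configurations.

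If the signs are opposite, then $N$ is a four-holed sphere and $a,b$ are two of
the three interior curves of a lantern. Relation \eqref{lantern} holds, where
$c$ is the third interior curve and the $\partial_i$ are the boundary components
of $N$. Here and below, the twist about a boundary component that is trivial in
$S$ is the identity.

\begin{prop}\label{cover}
If the signs are equal, then $N$ is a torus with two boundary components
$\partial_1,\partial_2$, and \eqref{torus} holds for two disjoint curves
$\gamma,\gamma'$ that cut $N$ into two pairs of pants. No odd power of $T_bT_a$
is a multi-twist on $S$.
\end{prop}

\begin{proof}
Let $\bar a,\bar b$ meet once in a one-holed torus $\bar N$ with boundary
$\partial$. Put $s=T_{\bar a}$, $t=T_{\bar b}$ and $\bar c=s^{-1}(\bar b)$. By
the braid relation, $(ts)^3$ commutes with $s$ and $t$, and
\[
(ts)^3=t(sts)ts=t^2st^2s=t^2s^2\cdot s^{-1}t^2s=t^2s^2\,T_{\bar c}^2 .
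\]
Together with $(ts)^6=T_\partial$ this yields
\begin{equation}\label{down}
(t^2s^2)^2=T_\partial T_{\bar c}^{-4}.
\end{equation}

Take the double cover of $\bar N$ given by the homomorphism
$H_1(\bar N)\to\mathbb Z/2$ that sends both $\bar a$ and $\bar b$ to $1$. The
preimages of $\bar a$ and $\bar b$ are two curves crossing twice with equal
signs, and the cover is their regular neighborhood. We may therefore identify
them with $a,b$ and the cover with $N$. The classes $[\partial]=0$ and
$[\bar c]=[\bar b]\pm[\bar a]$ are sent to $0$. So $\partial$ has two lifts
$\partial_1,\partial_2$, the curve $\bar c$ has two lifts $\gamma,\gamma'$, and
the pair of pants $\bar N\setminus\bar c$ has two lifts. The maps
\[
s^2,\quad t^2,\quad T_\partial,\quad T_{\bar c}
\qquad\text{lift to}\qquad
T_a,\quad T_b,\quad T_{\partial_1}T_{\partial_2},\quad T_\gamma T_{\gamma'},
\]
all of which fix $\partial N$ pointwise. Isotopies fixing the boundary also
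lift, so \eqref{down} lifts to \eqref{torus}.

Finally, orient the curves so that $\langle a,b\rangle=2$. By (F2), $T_bT_a$
sends the non-zero class $[a]-[b]\in H_1(S)$ to its negative. Its odd powers are
therefore not unipotent, and cannot be multi-twists.
\end{proof}

\section{Application to lantern-like relations}\label{app}

\begin{theorem}\label{main}
Let $a,b$ be curves with $(a,b)\ge2$. A mixed word $w$ represents a multi-twist
if and only if $(a,b)=2$ and one of the following mutually exclusive conditions
holds for some $n\ne0$.
\begin{itemize}
\item[\rm(i)] The algebraic intersection number of $a,b$ is $0$, and $w$ is
conjugate to $(T_aT_b)^n$. In this case \eqref{lantern} holds.
\item[\rm(ii)] The algebraic intersection number of $a,b$ is $\pm2$, and $w$ is
conjugate to $(T_bT_a)^{2n}$. In this case \eqref{torus} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Powers and conjugates of multi-twists are multi-twists, so the words listed are
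multi-twists by Section~\ref{two}.

Conversely, let $w$ be a multi-twist, and conjugate it into the form
\eqref{word}. It fixes each of its twisting curves. If none of these crosses
$a$, then it also fixes $a$, which crosses $b$. In either case $w$ fixes a curve
that crosses $a$ or $b$. By Theorem~\ref{fixed}, $(a,b)=2$ and $w$ is conjugate
to a power of $T_aT_b$, or equivalently of $T_bT_a$. If the two crossings have
equal signs, the power is even by Proposition~\ref{cover}.
\end{proof}

\begin{definition}[{\cite[Definition~6.3]{HT}}]
Let $a,b$ be any two curves. An equality between a word in $T_a,T_b$ and a
multi-twist with three or more components is a \emph{lantern-like relation}.
\end{definition}

\begin{theorem}\label{like}
Every lantern-like relation is conjugate to a power of \eqref{lantern} or of
\eqref{torus}.
\end{theorem}

\begin{proof}
Let $w$ be the word. By (F4), it cannot be written as a multi-twist about two or
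fewer curves. So $w$ is mixed and $(a,b)\ne0$.

Suppose $(a,b)=1$. Then $w$ is supported in a one-holed torus $N$ with boundary
$\partial$, and $H_1(N)$ embeds in $H_1(S)$. By (F2), $w$ acts unipotently on
$H_1(N)\cong\mathbb Z^2$. It therefore acts as some $T_c^k$ does, where
$c\subset N$ represents a primitive fixed vector. By (F5),
$w=T_c^kT_\partial^l$ for some $l$, a contradiction.

Hence $(a,b)\ge2$. Theorem~\ref{main} identifies the word, and (F4) then
identifies the curves and exponents on the other side of the relation.
\end{proof}

Theorems~\ref{main} and~\ref{like} together are the theorem of the
introduction. McCarthy's question is the case $w=T_aT_b$, where only
\eqref{lantern} can occur.

\section{Groups generated by $n\ge3$ twists}\label{many}

For completeness we also prove \cite[Theorem~7.2]{HT}. This proof is a
ping-pong argument like the original, but with fewer conditions to check.

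\begin{theorem}\label{n}
Let $a_1,\dots,a_n$, $n\ge3$, be curves with $d_{ij}=(a_i,a_j)>0$ for $i\ne j$.
If $6d_{ik}\le d_{ij}d_{jk}$ for all distinct $i,j,k$, then the twists $T_{a_i}$
freely generate a free group. In particular this holds if
$\max d_{ij}\le(\min d_{ij})^2/6$.
\end{theorem}

\begin{proof}
Multiplying the hypotheses for $(i,j,k)$ and $(j,i,k)$ gives $d_{ij}\ge6$. Call
a curve $x$ \emph{ready for $j$} if $(x,a_j)>0$ and
$(x,a_l)\le\frac12(x,a_j)d_{jl}$ for all $l\ne j$. For such an $x$ and $e\ne0$,
put $y=T_{a_j}^e(x)$ and $h=|e|(x,a_j)$. Then $0<(y,a_j)\le h$, and by
Lemma~\ref{twist}(i),
\[
\tfrac12hd_{jl}\le(y,a_l)\le\tfrac32hd_{jl}\qquad(l\ne j).
\]
For $i\ne j$ and $l\ne i$ it follows that
$\frac12(y,a_i)d_{il}\ge\frac14hd_{ji}d_{il}$. The right side is at least
$\frac32hd_{jl}$ if $l\ne j$, and at least $h$ if $l=j$. So $y$ is ready for
every $i\ne j$, and it crosses all of $a_1,\dots,a_n$.

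Now take a non-empty reduced word in the $T_{a_i}$ whose rightmost syllable is a
power of $T_{a_j}$, and choose $i\ne j$. The curve $a_i$ is ready for $j$. By
induction on the number of syllables, the word sends $a_i$ to a curve that
crosses $a_i$, so it is not the identity.
\end{proof}

\section{A question}\label{q}

The constant $6$ in Theorem~\ref{n} cannot be replaced by $2$. Indeed, the three
interior curves of a lantern cross pairwise twice, and the product of their
twists in \eqref{lantern} commutes with each factor.

\begin{question}
Does the summation of Lemma~\ref{sum} have a version for three or more twists
that gives the best constant?
\end{question}

\begin{thebibliography}{9}

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de
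Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{HT} H.~Hamidi-Tehrani, \emph{Groups generated by positive multi-twists
and the fake lantern problem}, Algebr. Geom. Topol. 2 (2002), 1155--1178.

\bibitem{I} A.~Ishida, \emph{The structure of subgroup of mapping class groups
generated by two Dehn twists}, Proc. Japan Acad. Ser. A Math. Sci. 72 (1996),
240--241.

\bibitem{Le} C.~J.~Leininger, \emph{On groups generated by two positive
multi-twists: Teichm\"uller curves and Lehmer's number}, Geom. Topol. 8 (2004),
1301--1359.

\bibitem{Lu} F.~Luo, \emph{Some applications of a multiplicative structure on
simple loops in surfaces}, arXiv:math/9907059.

\bibitem{M} D.~Margalit, \emph{A lantern lemma}, Algebr. Geom. Topol. 2 (2002),
1179--1195.

\bibitem{T} W.~P.~Thurston, \emph{On the geometry and dynamics of
diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

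\end{thebibliography}

\end{document}
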